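\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\cL{\mathcal L}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\ol{\overline}
\newcommand\gb[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator\res{res}
\DeclareMathOperator\dep{dep}
\DeclareMathOperator\bad{bad}
\DeclareMathOperator\arm{arm}
\DeclareMathOperator\leg{leg}
\DeclareMathOperator\cro{cr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\sgn{sgn}

\title{Ladders, bad hooks and quasihomogeneous sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

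\begin{document}
\maketitle

\begin{abstract}
A framed sheaf on the projective plane is quasihomogeneous if it is fixed by a given one-dimensional torus. In 2011 Buryak and Feigin conjectured two product formulae for the Betti numbers of the moduli spaces of homogeneous sheaves of rank $2$. We compute these Betti numbers in every rank and for every quasihomogeneous torus of the kind they consider. To do this we express them in terms of a hook statistic on multipartitions which depends on a slope, and use ladder classes to move the slope to an extreme value, following Fayers's treatment of the Mullineux map.

We deduce the Buryak--Feigin conjecture, and we expand the generating function for our statistic in terms of affine Kostka--Foulkes polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

The moduli space $\cM(r,n)$ of framed torsion-free sheaves on the projective plane is a higher-rank version of the Hilbert scheme of $n$ points. It carries an action of a torus whose fixed points are labelled by multipartitions, so many questions about its topology have a combinatorial form. This paper is about the loci fixed by certain one-dimensional subtori $T^w_{\alpha,\beta}$, which scale the two coordinates with coprime positive weights $\alpha,\beta$ and the framing with weights $w_1,\dots,w_r$.

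For $r=1$, Buryak and Feigin \cite{bf2} showed that the generating function for the Betti numbers of these loci is an infinite product. A short geometric proof was found by Buryak, Feigin and Nakajima \cite{bfn}, and a combinatorial one by Vidalis \cite{vid}, building on work of Loehr and Warrington \cite{lw}. In higher rank, Buryak and Feigin \cite{bf1,bf2} counted the connected components. For the remaining Betti numbers they conjectured two product formulae in the case $r=2$, $\alpha=\beta=1$ \cite[Section 1.5]{bf1}. As far as we know this conjecture has remained open. (The method of \cite{bfn} can be combined with Hausel's formula for quiver varieties \cite{hau}, but this gives a quotient of two sums over tuples of partitions, in which the products are not visible.)

Our method comes from Fayers's paper \cite{fay}. There, each rational slope divides partitions into \emph{ladder classes}, as introduced by Millan Berdasco. The number of \emph{bad hooks} is constant on each class, as is a signed count of addable and removable nodes. These invariants let one pass from one side of the slope to the other, and composing the steps over all slopes gives the Mullineux map. Fayers applies this to partitions with no bad hooks. We apply it to all multipartitions, and find that the same two invariants preserve the whole distribution of the number of bad hooks (Theorem~\ref{sweep}). For slopes close to zero this distribution can be computed on the abacus, and the answer is a raising-operator formula indexed by the roots of $\widehat{\mathfrak{gl}}_r$ (Theorem~\ref{main}).

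Near the slope determined by $\alpha$ and $\beta$, the number of bad hooks is the dimension of a cell in the fixed locus. So we obtain the Betti numbers for all $r$, $\alpha$ and $\beta$, and all $w$ satisfying the Buryak--Feigin compactness condition (Theorem~\ref{betti}). In rank $2$ the answer is a product times a single sum, and evaluating this sum for $\alpha=\beta=1$ proves the conjecture (Theorem~\ref{bfconj}).

\section{Multipartitions}

This section sets out the combinatorial background.

\subsection{Notation}

We fix integers $e,r\geq1$ and a \emph{multicharge} $s=(s_1,\dots,s_r)\in\Z^r$. We write $(a;p)_\infty=\prod_{n\geq0}(1-ap^n)$, and $(a;p)_j=(a;p)_\infty/(ap^j;p)_\infty$ for $j\in\Z$. The Gaussian binomial coefficient $\gb mk$ is taken in the variable $t$, and is zero unless $0\leq k\leq m$.

Let $z_0,\dots,z_{e-1}$ be indeterminates of degree $1$, with subscripts read modulo $e$, and let $p=z_0\cdots z_{e-1}$. Define Laurent monomials $x_h$ and $g_h$ for $h\in\Z$ by
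\[
x_{-1}=1,\quad x_h=z_hx_{h-1},\qquad g_0=1,\quad g_{h+1}=x_hg_h.
\]
Then $x_{h+e}=px_h$, and $g_h$ has degree $h(h+1)/2$. Convergence of series always refers to this grading, in which $t$ has degree $0$.

\subsection{Nodes and monomials}

A \emph{multipartition} is an $r$-tuple of partitions $\la=(\la^1,\dots,\la^r)$. Its \emph{nodes} are the triples $(a,c,i)$ with $a\geq1$ and $1\leq c\leq\la^i_a$, and its \emph{size} is the number of nodes. Addable and removable nodes have their usual meanings, and a prime denotes the conjugate of a partition.

Let $\Gamma$ be the group of Laurent monomials in $X,Y,U_1,\dots,U_r$. We identify the node $(a,c,i)$ with $U_iX^{c-1}Y^{a-1}$. The \emph{residue} is the homomorphism $\res:\Gamma\to\Z/e\Z$ sending $X,Y,U_i$ to $1,-1,s_i$. We write $z^\la$ for the product of $z_{\res m}$ over the nodes $m$ of $\la$.

Let $f\mapsto\ol f$ be the automorphism of $\Z\Gamma$ which inverts each monomial. Let $W=U_1+\dots+U_r$, let $V_\la$ be the sum of the nodes of $\la$, and set
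\[
D_\la=W-(1-X)(1-Y)V_\la.
\]
The coefficient of $U_i$ in $D_\la$ is $X^{\la^i_1}+\sum_{a\geq1}Y^a(X^{\la^i_{a+1}}-X^{\la^i_a})$. Hence
\begin{equation}\label{corners}
D_\la=\sum_{m\text{ addable}}m-\sum_{m\text{ removable}}XYm,
\end{equation}
and the monomials on the right are distinct.

\subsection{Hooks}

A \emph{hook} $H$ of $\la$ consists of a node $(a,c,i)$ of $\la$ together with an index $j\in\{1,\dots,r\}$. We define
\[
\arm H=\la^i_a-c,\qquad\leg H=(\la^j)'_c-a,\qquad[H]=U_iU_j^{-1}X^{\arm H+1}Y^{-\leg H}.
\]
The leg length may be negative if $i\neq j$, but not if $i=j$; so $[H]$ never equals $1$ or $XY$. We call $H$ \emph{divisible} if $[H]$ has residue $0$, that is, if $e$ divides $\arm H+\leg H+1+s_i-s_j$. Now set
\[
T_\la=\sum_H\bigl([H]+XY[H]^{-1}\bigr),
\]
summing over all hooks of $\la$. We use the following standard identity, which is established in the proof of \cite[Theorem 2.11]{ny}:
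\begin{equation}\label{quad}
T_\la=W\ol{V_\la}+XYV_\la\ol W-(1-X)(1-Y)V_\la\ol{V_\la}.
\end{equation}

\begin{lemma}\label{onenode}
If $\mu$ is obtained from $\la$ by adding the node $m$, then $T_\mu-T_\la=m^{-1}D_\la+XYm\ol{D_\mu}$.
\end{lemma}

\begin{proof}
By \eqref{quad}, both sides equal $m^{-1}W+XYm\ol W-(1-X)(1-Y)(m^{-1}V_\la+m\ol{V_\mu})$.
\end{proof}

\subsection{The abacus}\label{abacus}

Extend $s$ and $\la$ to all indices $i\in\Z$ by setting $s_{i+r}=s_i-e$ and $\la^{i+r}=\la^i$. Our abacus has a runner for each $i\in\Z$, with positions labelled by $\Z$. Runner $i$ has beads in the positions
\[
b_i(a)=\la^i_a-a+s_i\qquad(a\geq1),
\]
and we put $b_i(0)=\infty$. The empty positions on runner $i$ are the integers $s_i+c-1-(\la^i)'_c$ for $c\geq1$, and exactly $(\la^i)'_c$ beads lie in positions greater than the $c$th of these.

\section{Ladders}

Here we define a family of statistics on multipartitions, and prove that they all have the same distribution.

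\subsection{A family of statistics}

A \emph{parameter} is a real vector $\om=(y,\kappa_1,\dots,\kappa_r)$ with $0<y<1$ and $|\kappa_i-\kappa_j|<1$ for all $i,j$. We call $y$ the \emph{slope}. The \emph{depth} is the homomorphism $\dep_\om:\Gamma\to\mathbb R$ sending $X,Y,U_i$ to $y,1-y,\kappa_i$, and $\om$ is \emph{generic} if $\dep_\om$ is injective. The parameters form a convex open set, in which the generic ones are dense.

A hook $H$ is \emph{$\om$-bad} if it is divisible and $0<\dep_\om[H]<1$. Let $\bad_\om(\la)$ be the number of $\om$-bad hooks of $\la$. For $r=1$ these are the bad hooks of \cite[Section 3.3]{fay}, with $e(1-y)$ in place of the slope used there.

\begin{thm}\label{sweep}
The series
\[
F_s(t)=\sum_\la t^{\bad_\om(\la)}z^\la
\]
is the same for all generic parameters $\om$.
\end{thm}

\begin{rmk}
For $r=1$ there are bijective proofs of this, which also cross one rational slope at a time, due to Loehr and Warrington \cite{lw} for $e=1$ and Vidalis \cite{vid} in general. The theorem can also be obtained from torus actions on quiver varieties, as studied in \cite{bfn} and by Sam and Tingley \cite{st}. The proof below is elementary.
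\end{rmk}

\subsection{Ladder classes}\label{ladsec}

Fix a parameter $\om$, not necessarily generic, and let $\Lambda\leq\Gamma$ be the group of monomials with residue $0$ and depth $0$. A \emph{ladder} is a coset of $\Lambda$. Two multipartitions lie in the same \emph{ladder class} if they have equally many nodes in each ladder. Our first lemma extends the two invariance results in \cite[Section 3.3]{fay}.

\begin{lemma}\label{invt}
The monomial $z^\la$, the number $\bad_\om(\la)$, and the images of $D_\la$ and $T_\la$ in $\Z[\Gamma/\Lambda]$ depend only on the ladder class of $\la$.
\end{lemma}

\begin{proof}
The class determines the image of $V_\la$. This determines $z^\la$ and the image of $D_\la$, and by \eqref{quad} the image of $T_\la$. Since $XY$ has residue $0$ and depth $1$, the number of terms of $T_\la$ with residue $0$ and depth strictly between $0$ and $1$ is $2\bad_\om(\la)$.
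\end{proof}

Now fix a homomorphism $\tau:\Gamma\to\mathbb R$ which is injective on $\Lambda$. Define a linear map $\phi:\Z\Gamma\to\Z$ by letting $\phi(m)$ be the sign of $\tau(m)$ for $m\in\Lambda\setminus\{1\}$, and $0$ for all other monomials. Note that $\phi(\ol f)=-\phi(f)$. Call a Laurent polynomial in $\zeta$ \emph{symmetric} if it is unchanged by $\zeta\mapsto\zeta^{-1}$.

\begin{propn}\label{symm}
For every ladder class $\cC$, the polynomial $\sum_{\la\in\cC}\zeta^{\phi(T_\la)}$ is symmetric.
\end{propn}

The proof treats multipartitions alongside pairs which differ by one node, a device familiar from nested Hilbert schemes \cite{cheah}.

\begin{proof}
If $\mu$ is obtained from $\la$ by adding a node $m$, then Lemma~\ref{onenode} gives
\begin{equation}\label{pair}
\phi(T_\la)+\phi(m^{-1}D_\la)=\phi(T_\mu)+\phi((XYm)^{-1}D_\mu).
\end{equation}
Call this integer $\delta(\la,m)$. Given a finitely supported function $f$ from ladders to integers, let $\cC(f)$ be the set of multipartitions with $f(\cL)$ nodes in each ladder $\cL$, and put
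\[
S(f)=\sum_{\la\in\cC(f)}\zeta^{\phi(T_\la)},\qquad S(f,\cL)=\sum_{\la\in\cC(f)}\ \sum_{m\in\cL\text{ addable}}\zeta^{\delta(\la,m)}.
\]

Take $\la\in\cC(f)$ and a ladder $\cL$. Let $m_1,\dots,m_l$ be the elements of $\cL$ occurring in $D_\la$, in increasing order of $\tau$, and let $\epsilon_1,\dots,\epsilon_l\in\{\pm1\}$ be their coefficients. By Lemma~\ref{invt}, $d=\epsilon_1+\dots+\epsilon_l$ depends only on $f$ and $\cL$. Setting $\sigma_j=\sum_{i>j}\epsilon_i-\sum_{i\leq j}\epsilon_i$, we have $\phi(m_j^{-1}D_\la)=\sigma_{j-1}-\epsilon_j=\sigma_j+\epsilon_j$. So
\[
\sum_{j=1}^l\epsilon_j\zeta^{\phi(m_j^{-1}D_\la)}=\sum_{j=1}^l\frac{\zeta^{\sigma_{j-1}}-\zeta^{\sigma_j}}{\zeta-\zeta^{-1}}=\frac{\zeta^d-\zeta^{-d}}{\zeta-\zeta^{-1}}.
\]
Multiply by $\zeta^{\phi(T_\la)}$ and sum over $\cC(f)$. By \eqref{corners} and \eqref{pair} the result is
\begin{equation}\label{rec}
S(f,\cL)-S(f^-,\cL^-)=\frac{\zeta^d-\zeta^{-d}}{\zeta-\zeta^{-1}}\,S(f),
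\end{equation}
where $\cL^-=(XY)^{-1}\cL$, and $f^-$ is obtained from $f$ by subtracting $1$ from its value at $\cL^-$.

We show that $S(f)$ and all the $S(f,\cL)$ are symmetric, by induction on the sum of the values of $f$. They vanish if $\cC(f)$ is empty, and in particular if this sum is negative. Otherwise, by \eqref{rec} and induction it is enough to deal with $S(f)$. If $f=0$ then $S(f)=1$.

If $f\neq0$, choose $\cL$ so that $\cL^-$ has the greatest depth among the ladders in the support of $f$, and call this depth $u$. Take $\la\in\cC(f)$. Since $X$ and $Y$ have positive depth, every node of $\la$ in $\cL^-$ is removable. An addable node of $\la$ is either $X$ or $Y$ times a node of $\la$, or else equals some $U_j$. In the first case its depth is less than $u+1$ because $0<y<1$. In the second case the same is true because $\kappa_j<\min_i\kappa_i+1\leq u+1$. So $\la$ has no addable nodes in $\cL$. Hence $S(f,\cL)=0$ and $d=-f(\cL^-)\neq0$, and \eqref{rec} shows that $S(f)$ is symmetric.
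\end{proof}

\subsection{Moving the parameter}

\begin{proof}[Proof of Theorem~\ref{sweep}]
Take generic parameters $\om_0,\om_1$, and let $\om_\theta=(1-\theta)\om_0+\theta\om_1$ and $\tau=\dep_{\om_1}-\dep_{\om_0}$. We consider the multipartitions of one fixed size. The depth of each of their hooks is an affine function of $\theta$ which is not equal to $0$ or $1$ at $\theta=0$ or $\theta=1$. So the statistic changes at only finitely many values of $\theta$, all in $(0,1)$, and it suffices to compare its distributions just before and just after one such value.

Apply Section~\ref{ladsec} with $\om=\om_\theta$. If $m\in\Lambda$ and $\tau(m)=0$ then $\dep_{\om_0}m=0$, so $\tau$ is injective on $\Lambda$. Let $h^+(\la)$ and $h^-(\la)$ be the numbers of terms of $T_\la$ in $\Lambda$ on which $\tau$ is positive and negative, respectively. If $H$ is a divisible hook with $\dep_\om[H]\in\{0,1\}$, then exactly one of $[H]$ and $XY[H]^{-1}$ lies in $\Lambda$. The hook is bad just after $\theta$ if and only if $\tau$ is positive on this monomial, and just before $\theta$ if and only if $\tau$ is negative on it. So the two statistics to be compared are $\bad_\om+h^+$ and $\bad_\om+h^-$.

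On a ladder class, $z^\la$, $\bad_\om$ and $h^++h^-$ are constant by Lemma~\ref{invt}, while $h^+-h^-=\phi(T_\la)$ is distributed symmetrically about $0$ by Proposition~\ref{symm}. So the two statistics have the same distribution on each class.
\end{proof}

\begin{eg}
Take $e=r=2$, $s=(0,0)$ and $\om=(\frac12,0,0)$. One ladder class consists of
\[
((2),\varnothing),\qquad((1^2),\varnothing),\qquad(\varnothing,(2)),\qquad(\varnothing,(1^2)).
\]
If we decrease $y$ and $\kappa_1$ slightly, these multipartitions have $2,1,1,0$ bad hooks. If we increase $y$ and $\kappa_1$ slightly, they have $0,1,1,2$.
\end{eg}

\section{The generating function}

Our next task is to compute $F_s(t)$. Define polynomials $c_{\gamma,n}(t)$, for $n\geq0$ and $\gamma\in\Z^r$ with $\gamma_1+\dots+\gamma_r=0$, by
\begin{equation}\label{kernel}
\Delta=\prod_{1\leq i<j\leq r}\frac{1-v_j/v_i}{1-tv_j/v_i}\ \prod_{n\geq1}\prod_{i,j=1}^r\frac{1-p^nv_j/v_i}{1-tp^nv_j/v_i}=\sum_{\gamma,n}c_{\gamma,n}(t)\,p^nv_1^{-\gamma_1}\cdots v_r^{-\gamma_r},
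\end{equation}
where each denominator is expanded in non-negative powers of $t$. For $k\in\Z$ let $Z_k=\sum_\nu\prod_{(a,c)\in\nu}z_{k+c-a}$, summing over all partitions $\nu$.

\begin{thm}\label{main}
Suppose $e>s_1\geq\dots\geq s_r\geq0$. Then
\[
F_s(t)=\sum_{\gamma,n}c_{\gamma,n}(t)\,p^n\prod_{i=1}^r\frac{g_{s_i+\gamma_i}}{g_{s_i}}Z_{s_i+\gamma_i}.
\]
\end{thm}

The summand has lowest degree $en+s\cdot\gamma+\frac12\gamma\cdot\gamma$, so the sum converges. The hypothesis loses nothing, because $F_s(t)$ depends only on the multiset of residues of $s_1,\dots,s_r$. We assume it until the end of Section~\ref{tracesec}.

\subsection{Small slopes}

Say that an integer sequence $A=(A_i)_{i\in\Z}$ is \emph{periodic} if $A_{i+r}=A_i-e$ for all $i$. For example, the sequence $b(a)=(b_i(a))_{i\in\Z}$ from Section~\ref{abacus} is periodic for each $a\geq1$. For periodic sequences $A,B$ we write $A>B$ if $A_i>B_i$ for all $i$, and then we define
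\[
\cro(A,B)=\bigl|\{(i,j)\in\Z^2: i<j,\ 1\leq j\leq r,\ B_i<A_j<A_i\}\bigr|.
\]

\begin{propn}\label{small}
We have $F_s(t)=\sum_\la z^\la\prod_{a\geq1}t^{\cro(b(a),b(a+1))}$.
\end{propn}

\begin{proof}
Fix the size of $\la$, and take $\om$ with $\kappa_i=iy/r$ and $y$ sufficiently small.

Let $H$ be a divisible hook, given by a node $(a,c,i)$ and an index $j$, and let $l=\leg H$. There is a unique $j'\equiv j\pmod r$ with $\arm H+l+1=s_{j'}-s_i$, and this equation says that $b_i(a)$ is the $c$th empty position on runner $j'$. So the divisible hooks with leg length $l$ correspond to the triples $(a,i,j')$ with $1\leq i\leq r$,
\[
b_{j'}(a+l+1)<b_i(a)<b_{j'}(a+l)\qquad\text{and}\qquad s_{j'}-s_i\geq l+1,
\]
the last condition expressing $\arm H\geq0$. The depth of $[H]$ is $-l+y\eta$, where $\eta=s_{j'}-s_i+(i-j)/r$ is non-zero. As $y$ is small this depth is not an integer, so $\bad_\om$ agrees with the statistic at nearby generic parameters, and by Theorem~\ref{sweep} we may use it to compute $F_s(t)$.

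The hook is bad precisely when $l=0$ and $\eta>0$, or $l=-1$ and $\eta<0$. Noting that $s_{j'}=s_i$ forces $j'=j$, we see that the bad hooks are of two kinds:
\begin{enumerate}
\item triples $(a,i,j')$ with $s_{j'}>s_i$ and $b_{j'}(a+1)<b_i(a)<b_{j'}(a)$;
\item triples $(a,i,j)$ with $i<j\leq r$, $s_i=s_j$ and $b_j(a)<b_i(a)<b_j(a-1)$.
\end{enumerate}
The first kind gives the contribution to $\sum_a\cro(b(a),b(a+1))$ from pairs of indices with different charges. For $i<j$ with $s_i=s_j$, the number of triples of the second kind is
\[
\bigl|\{a\geq1:b_j(a)<b_i(a)\}\bigr|-\bigl|\{a\geq1:b_j(a)\leq b_i(a+1)\}\bigr|,
\]
both sets being finite. This is also the number of $a\geq1$ with $b_i(a+1)<b_j(a)<b_i(a)$, which is the contribution from the pair $(i,j)$.
\end{proof}

\subsection{Summing over one row}

For periodic sequences $A>B$ and $h\in\Z$, define
\[
k_A(h)=|\{i\in\Z:A_i=h\}|,\qquad m_{A,B}(h)=|\{i\in\Z:B_i<h\leq A_i\}|.
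\]
We regard these as functions on $\Z/e\Z$, and from now on an unqualified sum or product over $h$ runs over $\Z/e\Z$. We have $\sum_hk_A(h)=r$, and
\begin{equation}\label{flow}
k_A(h)=m_{A,B}(h)-m_{A,B}(h+1)+k_B(h),\qquad\prod_{i=1}^r\frac{x_{A_i}}{x_{B_i}}=\prod_hz_h^{m_{A,B}(h)}.
\end{equation}
The second half of the next proof adapts the enumeration of juggling patterns by Ehrenborg and Readdy \cite{er}.

\begin{lemma}\label{queue}
Take a periodic sequence $B$ and a function $m:\Z/e\Z\to\Z_{\geq0}$, and let $k(h)=m(h)-m(h+1)+k_B(h)$. Then
\[
\sum_At^{\cro(A,B)}=\prod_h\gb{m(h)}{k(h)},
\]
where the sum is over all periodic $A>B$ for which $m-m_{A,B}$ is a non-negative constant.
\end{lemma}

\begin{proof}
Any $A$ in the sum has $k_A=k$, by \eqref{flow}. So both sides vanish unless $0\leq k\leq m$, which we now assume.

First we reduce to the case where $B$ is weakly decreasing. This is automatic if $r=1$. If $r\geq2$, fix $i$, and let $B^*$ be obtained from $B$ by exchanging the entries with indices $i+nr$ and $i+nr+1$ for every $n$. Given $A>B$, let $A^*=A$ if the intervals $(B_i,A_i]$ and $(B_{i+1},A_{i+1}]$ meet, and otherwise let $A^*$ be obtained from $A$ by the same exchanges. This is a bijection from the sequences greater than $B$ to those greater than $B^*$, and $m_{A^*,B^*}=m_{A,B}$.

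We claim that it also preserves $\cro$. Divide $\Z$ into blocks, namely the exchanged pairs and the remaining singletons. The pair $(i,i+1)$ is counted, both before and after the change, exactly when the two intervals meet and $A_{i+1}<A_i$. Two distinct blocks $I<J$ contribute
\[
\sum_{j\in J}\bigl(|\{l\in I:B_l<A_j\}|-|\{l\in I:A_l\leq A_j\}|\bigr),
\]
which is unaffected by permuting the entries of $A$ or $B$ within blocks. This proves the claim. If $B_i<B_{i+1}$, then the exchange reduces the finite number of pairs $l<j$ with $1\leq j\leq r$ and $B_l<B_j$. So we may assume that $B$ is weakly decreasing.

Now choose a subset $I_h\subseteq\{1,\dots,m(h)\}$ of size $k(h)$ for each $h\in\Z/e\Z$. These subsets drive a queue, which has $m(h)$ members at time $h\in\Z$. At time $h$ the members whose places (counted from the front) lie in $I_h$ leave. The others keep their order, and the indices $i$ with $B_i=h$ join at the front in increasing order. This produces the queue at time $h+1$.

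Every index $i$ eventually leaves; otherwise all of $i,i-r,i-2r,\dots$ would stay for ever, whereas $m$ is bounded. Let $A_i$ be the time at which $i$ leaves. Then $A$ is periodic and $A>B$. There are $\sum_hk(h)=r$ departures in each period, and the indices account for all of them. So the members which never joined also never leave. Their number is constant, and they stand behind all the indices. Thus $m-m_{A,B}$ is a non-negative constant. Conversely, given such an $A$, we recover $I_h$ by listing the indices with $B_i<h\leq A_i$ in increasing order and recording the places of those with $A_i=h$.

Under this bijection $\cro(A,B)$ is the sum over $h$ of the number of pairs $l<j$ with $l\notin I_h$ and $j\in I_h$. The generating function for this number over all choices of $I_h$ is $\gb{m(h)}{k(h)}$.
\end{proof}

Let $m^\circ_a(h)=|\{i\in\Z:s_i-a=h\}|$; for the empty multipartition this equals both $k_{b(a)}(h)$ and $m_{b(a),b(a+1)}(h)$. Define a \emph{pattern} to be a sequence $\mathbf m=(m_1,m_2,\dots)$ of functions $\Z/e\Z\to\Z_{\geq0}$ with $m_a=m_a^\circ$ for large $a$. Since $m^\circ_a(h+1)=m^\circ_{a+1}(h)$, there are unique functions $k_1,k_2,\dots$ with $k_a=m^\circ_a$ for large $a$ and
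\begin{equation}\label{ka}
m_a(h+1)=m_a(h)-k_a(h)+k_{a+1}(h)
\end{equation}
for all $a$ and $h$. The \emph{weight} of the pattern is
\[
\operatorname{wt}(\mathbf m)=\prod_{a\geq1}\prod_h\gb{m_a(h)}{k_a(h)}z_h^{a(m_a(h)-m^\circ_a(h))}.
\]

\begin{propn}\label{patterns}
We have $F_s(t)/(p;p)_\infty=\sum_{\mathbf m}\operatorname{wt}(\mathbf m)$. If $\operatorname{wt}(\mathbf m)\neq0$ and $m_a\neq m^\circ_a$, then $\operatorname{wt}(\mathbf m)$ has degree at least $a$.
\end{propn}

\begin{proof}
By Proposition~\ref{small}, the left-hand side is the sum of $z^\la\prod_ap^{ad_a}t^{\cro(b(a),b(a+1))}$ over all pairs $(\la,d)$, where $d$ is a finitely supported sequence of non-negative integers. To such a pair we attach the pattern $m_a=m_{b(a),b(a+1)}+d_a$. Since $z^\la=\prod_a\prod_{i=1}^rx_{b_i(a)}/x_{s_i-a}$, the second part of \eqref{flow} shows that $z^\la\prod_ap^{ad_a}$ is the monomial in the definition of $\operatorname{wt}(\mathbf m)$. The first part shows that $k_{b(a)}=k_a$.

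Now fix $\mathbf m$, and suppose $m_a=m^\circ_a$ for $a\geq M$. We always have $\sum_hm_{A,B}(h)\geq r$, with equality only if $A_i=B_i+1$ for all $i$. So any pair with pattern $\mathbf m$ has $d_a=0$ and $b_i(a)=s_i-a$ for $a\geq M$. Summing over $b(1),b(2),\dots,b(M-1)$ in turn, using Lemma~\ref{queue}, gives $\operatorname{wt}(\mathbf m)$.

In particular, a pattern of non-zero weight comes from some pair $(\la,d)$. If $m_a\neq m_a^\circ$, then either $d_a>0$ or some component of $\la$ has at least $a$ rows. This gives the bound on the degree.
\end{proof}

\subsection{Hall--Littlewood functions and a trace}\label{tracesec}

We evaluate the sum over patterns by recognising it as a trace, in the spirit of Borodin's work on cylindric partitions \cite{bor}. In the ring of symmetric functions over $\mathbb Q(t)$, write $\mathsf p_n$ and $\mathsf e_n$ for the power sums and elementary functions, and let $\partial_n=\partial/\partial\mathsf p_n$. Let $N$ be the degree operator, and define
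\begin{align*}
E(x)&=\sum_{k\geq0}x^k\mathsf e_k^\perp=\exp\Bigl(\sum_{n\geq1}(-1)^{n-1}x^n\partial_n\Bigr),\\
J(v)&=\sum_{a\in\Z}J_av^a=\exp\Bigl(\sum_{n\geq1}\frac{v^n}n\mathsf p_n\Bigr)\exp\Bigl(\sum_{n\geq1}(t^n-1)v^{-n}\partial_n\Bigr).
\end{align*}
Let $(Q'_\nu)$ be the basis dual to the Hall--Littlewood basis $(P_\nu)$ under the usual Hall inner product. We need three known facts. The first is the transpose of the Pieri rule \cite[III(3.2)]{mac}. The others are in \cite{jing}, up to the substitution $\mathsf p_n\mapsto\mathsf p_n/(1-t^n)$; see also \cite[III.2, Example 2]{mac}.
\begin{enumerate}
\item[(H1)] $E(1)Q'_\nu=\sum\prod_a\gb{m_a}{k_a}Q'_\sigma$. Here $m_a$ is the number of parts of $\nu$ equal to $a$, the sum is over all choices of $0\leq k_a\leq m_a$, and $\sigma$ is obtained from $\nu$ by subtracting $1$ from $k_a$ of the parts equal to $a$, for each $a$.
\item[(H2)] $Q'_\nu=J_{\nu_1}\cdots J_{\nu_l}(1)$ for a partition $\nu$ with $l$ parts.
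\item[(H3)] If $a<b$, then $J_aJ_b$ is a linear combination of products $J_cJ_d$ with $c\geq d\geq a$ and $c+d=a+b$.
\end{enumerate}
By (H2) and repeated use of (H3), if $M\geq1$ and $Q'_\nu$ occurs in $J_MQ'_\sigma$, then $\nu$ and $\sigma$ have the same parts less than $M$, and $\nu$ has one more part greater than or equal to $M$. If $\sigma_1\leq M$, then $J_M$ simply adds a part equal to $M$.

Let $M$ be a positive multiple of $e$, let $n_h$ be the number of $i\in\{1,\dots,r\}$ with $s_i\equiv h\pmod e$, and set
\[
\mathcal T_M=\bigl(E(1)z_{e-1}^NJ_M^{n_{e-1}}\bigr)\cdots\bigl(E(1)z_0^NJ_M^{n_0}\bigr),\qquad\pi_M=\prod_{a=1}^M\prod_hz_h^{am^\circ_a(h)}=\prod_{i=1}^r\frac{g_{s_i+M}}{g_{s_i}x_{s_i-1}^M}.
\]
The trace of $\mathcal T_M$ means the sum of its diagonal entries in any homogeneous basis. This converges because of the factor $z_0^N$.

\begin{propn}\label{trace1}
The series $\pi_M^{-1}\Tr\mathcal T_M$ and $F_s(t)/(p;p)_\infty$ agree in degrees less than $M$.
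\end{propn}

\begin{proof}
Expand the trace in the basis $(Q'_\nu)$. A term is given by partitions $\nu(h)$ and $\sigma(h)$ for $h\in\Z/e\Z$. It is the product over $h$ of $z_h^{|\nu(h)|}$, the entry of $E(1)$ from $\nu(h)$ to $\sigma(h)$, and the entry of $J_M^{n_{h+1}}$ from $\sigma(h)$ to $\nu(h+1)$.

Given a non-zero term, define a pattern as follows. For $a<M$ let $m_a(h)$ be the number of parts of $\nu(h)$ equal to $a$; let $m_M(h)$ be the number of parts greater than or equal to $M$; and let $m_a=m_a^\circ$ for $a>M$. For $a\leq M$ let $k_a(h)$ be the number of parts equal to $a$ which are shortened in passing to $\sigma(h)$, and let $k_a=m^\circ_a$ for $a>M$. Since $n_{h+1}=m^\circ_{M+1}(h)$, the remarks following (H3) show that \eqref{ka} holds. Also $0\leq k_a\leq m_a$, so the pattern has non-zero weight. The degree of our term, after dividing by $\pi_M$, is at least the degree of this weight.

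By Proposition~\ref{patterns}, we may therefore ignore the term unless $m_M=m_M^\circ$. In that case \eqref{ka} gives $k_M=m_M$, so no $\nu(h)$ has a part greater than $M$. The term is then determined by the pattern, and equals $\pi_M\operatorname{wt}(\mathbf m)$ by (H1) and (H2). Every pattern of non-zero weight with $m_a=m_a^\circ$ for all $a\geq M$ arises in this way. The other patterns contribute only in degrees at least $M$, again by Proposition~\ref{patterns}.
\end{proof}

\begin{propn}\label{trace2}
We have
\[
(p;p)_\infty\Tr\mathcal T_M=\sum_{\gamma,n}c_{\gamma,n}(t)\,p^n\prod_{i=1}^rx_{s_i-1}^{-M}\,\mathsf e_{M+\gamma_i}(x_{s_i},x_{s_i+1},\dots).
\]
\end{propn}

\begin{proof}
The relations $E(x)z^N=z^NE(xz)$ and $J_Mz^N=z^{-M}z^NJ_M$ give
\[
\mathcal T_M=\Bigl(\prod_{i=1}^rx_{s_i-1}^{-M}\Bigr)\,p^NE(x_{e-1})J_M^{n_{e-1}}\cdots E(x_0)J_M^{n_0}.
\]
Omit the scalar, and replace the $r$ factors $J_M$ by $J(v_1),\dots,J(v_r)$ from left to right; we then want the coefficient of $v_1^M\cdots v_r^M$ in the trace. Observe that $E(x_h)$ stands to the left of $J(v_i)$ exactly when $h\geq s_i$. So moving all the derivatives to the right turns the operator into
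\[
\prod_{i<j}\frac{1-v_j/v_i}{1-tv_j/v_i}\ \prod_{i=1}^r\prod_{h=s_i}^{e-1}(1+x_hv_i)\cdot p^N\exp\Bigl(\sum_n\frac{f_n}n\mathsf p_n\Bigr)\exp\Bigl(\sum_nf'_n\partial_n\Bigr),
\]
where $f_n=\sum_iv_i^n$ and $f'_n=(-1)^{n-1}(x_0^n+\dots+x_{e-1}^n)+(t^n-1)\sum_iv_i^{-n}$.

On polynomials in one variable $u$, the diagonal entry of $\exp(au)\exp(b\,d/du)$ at $u^m$ is $\sum_k\binom mk(ab)^k/k!$, and
\[
\sum_{m\geq0}q^m\sum_k\binom mk\frac{(ab)^k}{k!}=\frac1{1-q}\exp\frac{abq}{1-q}.
\]
Applying this to each variable $\mathsf p_n$, we find that the trace of $p^N\exp(\cdots)\exp(\cdots)$ is
\[
\frac1{(p;p)_\infty}\exp\sum_{n\geq1}\frac{f_nf'_np^n}{n(1-p^n)}=\frac1{(p;p)_\infty}\prod_{i=1}^r\prod_{h\geq e}(1+x_hv_i)\prod_{n\geq1}\prod_{i,j=1}^r\frac{1-p^nv_j/v_i}{1-tp^nv_j/v_i}.
\]
So the whole trace is $(p;p)_\infty^{-1}\Delta\prod_i\prod_{h\geq s_i}(1+x_hv_i)$, and extracting the coefficient gives the result.
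\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write a $K$-element subset of $\{k,k+1,\dots\}$ as $\{\nu_a-a+k+K:1\leq a\leq K\}$ for a partition $\nu$. This shows that
\[
\mathsf e_K(x_k,x_{k+1},\dots)=\frac{g_{k+K}}{g_k}Z^{(K)}_{k+K},
\]
where the superscript restricts the sum to partitions with at most $K$ parts. Since $e$ divides $M$, we have $g_{s_i+M+\gamma_i}/g_{s_i+M}=p^{M\gamma_i/e}g_{s_i+\gamma_i}/g_{s_i}$, and the powers of $p$ cancel in the product over $i$. So Proposition~\ref{trace2} becomes
\[
(p;p)_\infty\,\pi_M^{-1}\Tr\mathcal T_M=\sum_{\gamma,n}c_{\gamma,n}(t)\,p^n\prod_{i=1}^r\frac{g_{s_i+\gamma_i}}{g_{s_i}}Z^{(M+\gamma_i)}_{s_i+\gamma_i}.
\]
The pairs $(\gamma,n)$ which can contribute in a given degree lie in a finite set independent of $M$. Now let $M\to\infty$ and apply Proposition~\ref{trace1}.
\end{proof}

\begin{eg}
Take $e=1$ and write $q=z_0$. Every pattern has $k_a=r$ for all $a$, so Proposition~\ref{patterns} and the $q$-binomial theorem give $F_s(t)=\prod_{i=1}^r(t^iq;q)_\infty^{-1}$. In this case Theorem~\ref{main} amounts to the type $A$ case of Cherednik's constant term identity \cite{cher}.
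\end{eg}

\subsection{Affine Kostka--Foulkes polynomials}

Before turning to sheaves, we restate Theorem~\ref{main} in terms of roots. Suppose $r\geq2$, and regard a pair $\mu=(s,n)\in\Z^r\times\Z$ as the level $e$ weight $e\Lambda_0+\sum_is_i\varepsilon_i+n\delta$ of $\widehat{\mathfrak{gl}}_r$. It is dominant if $s_1\geq\dots\geq s_r\geq s_1-e$, and then we put $G_\mu(t)=p^ng_{s_1}\cdots g_{s_r}F_s(t)$.

Let $\mathcal P_t(\beta)$ be the coefficient of $\mathrm e^\beta$ in $\prod_\alpha(1-t\mathrm e^\alpha)^{-1}$, where $\alpha$ runs over the positive roots of $\widehat{\mathfrak{sl}}_r$ with multiplicity. The \emph{affine Kostka--Foulkes polynomials} \cite{vis} are
\[
K_{\nu\mu}(t)=\sum_\sigma\sgn(\sigma)\,\mathcal P_t\bigl(\sigma(\nu+\rho)-\mu-\rho\bigr),
\]
where $\sigma$ runs over the affine Weyl group and $\rho$ is a Weyl vector.

\begin{cory}\label{kf}
For every dominant $\mu$,
\[
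G_\mu(t)=\frac1{(tp;p)_\infty}\sum_{\nu\text{ dominant}}K_{\nu\mu}(t)\,G_\nu(0).
\]
\end{cory}

\begin{proof}
For any $\mu=(s,n)$ let $f(\mu)=p^n\prod_ig_{s_i}Z_{s_i}$, and let $\Phi_t(\mu)=\sum_\beta c_\beta(t)f(\mu+\beta)$, summing over the indices $\beta$ in \eqref{kernel}.

Neither side of Theorem~\ref{main} changes if we replace $s$ by $(s_2,\dots,s_r,s_1-e)$. For the right-hand side this holds because $g_{k+e}=p^kg_eg_k$, and because the map $(\gamma,n)\mapsto((\gamma_2,\dots,\gamma_r,\gamma_1),n+\gamma_1)$ permutes the factors of $\Delta$. Every dominant $s$ can be brought into the range of the theorem by this operation and its inverse. So $\Phi_t(\mu)=G_\mu(t)$ for all dominant $\mu$.

The same formula for $g_{k+e}$ shows that $f$ is invariant under the affine Weyl group. The factors of $\Delta$ correspond to the positive roots of $\widehat{\mathfrak{sl}}_r$, together with one extra copy of each positive multiple of $\delta$. So, using the Weyl--Kac denominator identity for the second equation,
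\[
\Phi_t(\mu)=\frac1{(tp;p)_\infty}\sum_\beta\mathcal P_t(\beta)\Phi_0(\mu+\beta),\qquad\Phi_0(\mu)=(p;p)_\infty\sum_\sigma\sgn(\sigma)f(\mu+\rho-\sigma\rho).
\]
The second equation gives $\Phi_0(\sigma(\nu+\rho)-\rho)=\sgn(\sigma)\Phi_0(\nu)$. Each weight $\mu+\beta+\rho$ has positive level, so either it is fixed by a reflection, in which case $\Phi_0(\mu+\beta)=0$, or it equals $\sigma(\nu+\rho)$ for a unique $\sigma$ and a unique dominant $\nu$. Collecting terms in the first equation completes the proof.
\end{proof}

\begin{rmk}
The corollary should be compared with the conjecture of Braverman and Finkelberg \cite{brfi} that the polynomials $K_{\nu\mu}(t)$ describe the local intersection cohomology of instanton moduli spaces on $\mathbb C^2/(\Z/e\Z)$. Muthiah and Nakajima have announced a geometric approach to that conjecture in type $A$.
\end{rmk}

\section{Quasihomogeneous sheaves}

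Finally we return to a rational slope, where our statistic has a geometric meaning.

\subsection{Background on framed sheaves}

Let $\cM(r,n)$ be the moduli space of torsion-free sheaves on $\mathbb P^2$ with rank $r$ and second Chern class $n$, trivialised along the line at infinity. This is a smooth quasi-projective complex variety. The torus $(\mathbb C^*)^2\times(\mathbb C^*)^r$ acts on it through the plane and the framing; we write its coordinates as $(t_1,t_2,e_1,\dots,e_r)$, with the conventions of \cite{bf1}. By \cite[Section 2]{ny}, the fixed points correspond to the multipartitions $\la$ of size $n$, and the tangent space at $\la$ has character $T_\la$, where $X=t_2$, $Y=t_1$ and $U_i=e_i^{-1}$.

Given coprime positive integers $\alpha,\beta$ and $w\in\Z^r$, let
\[
T^w_{\alpha,\beta}=\{(u^\alpha,u^\beta,u^{w_1},\dots,u^{w_r}):u\in\mathbb C^*\}.
\]
If $\max_iw_i-\min_iw_i<\alpha+\beta$, then the fixed locus of $T^w_{\alpha,\beta}$ in $\cM(r,n)$ is compact \cite[Section 2.2]{bf1}. Assuming this inequality, define
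\[
P^w_{\alpha,\beta}(q,t)=\sum_{n,k\geq0}\dim H_k\bigl(\cM(r,n)^{T^w_{\alpha,\beta}},\mathbb Q\bigr)\,t^{k/2}q^n.
\]
(The roles of $q$ and $t$ are interchanged in \cite{bf1}.)

\subsection{Betti numbers in arbitrary rank}

Set $e=\alpha+\beta$, and define $s_i\in\{0,\dots,e-1\}$ by $\alpha s_i\equiv w_i\pmod e$. Permuting the entries of $w$ gives an isomorphic fixed locus, so we assume that $s_1\geq\dots\geq s_r$.

\begin{thm}\label{betti}
Suppose $\max_iw_i-\min_iw_i<\alpha+\beta$. Then, with $c_{\gamma,n}(t)$ as in \eqref{kernel},
\[
P^w_{\alpha,\beta}(q,t)=\frac1{(q;q)_\infty^r}\sum_{\gamma,n}c_{\gamma,n}(t)\,q^{(\alpha+\beta)n+s\cdot\gamma+\frac12\gamma\cdot\gamma}.
\]
\end{thm}

\begin{proof}
By hypothesis $\om=(\beta/e,-w_1/e,\dots,-w_r/e)$ is a parameter. The subtorus acts on a monomial $m$ with weight $e\dep_\om m$, which is congruent to $\beta\res m$ modulo $e$. As $\beta$ is coprime to $e$, a monomial has residue $0$ if and only if its depth is an integer.

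Fix the size of $\la$, and choose a generic parameter $\om'$ close to $\om$. A divisible hook $H$ has integer $\om$-depth, so it is $\om'$-bad exactly when one of $[H]$ and $XY[H]^{-1}$ has $\om$-depth $0$ and positive $\om'$-depth. The terms of $T_\la$ with $\om$-depth $0$ all come from divisible hooks, and they are the weights of the tangent space to the fixed locus at $\la$. So $\bad_{\om'}(\la)$ is the number of these weights on which $\dep_{\om'}$ is positive.

Choose a generic one-parameter subgroup of the big torus having the same sign as $\dep_{\om'}$ on each of these finitely many weights. The fixed locus of $T^w_{\alpha,\beta}$ is smooth and projective, so by Bia\l ynicki-Birula's theorem \cite{bb} it is paved by affine spaces, with one cell of dimension $\bad_{\om'}(\la)$ for each $\la$. Hence by Theorem~\ref{sweep}, $P^w_{\alpha,\beta}(q,t)$ is obtained from $F_s(t)$ by setting every $z_h$ equal to $q$. This sends $p$ to $q^e$, $g_h$ to $q^{h(h+1)/2}$ and $Z_k$ to $(q;q)_\infty^{-1}$, so the result follows from Theorem~\ref{main}.
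\end{proof}

For $r=1$ the sum is $(q^e;q^e)_\infty/(tq^e;q^e)_\infty$, and we recover the theorem of \cite{bf2,bfn}.

\begin{eg}
Take $r=3$, $\alpha=\beta=1$ and $w=(0,0,0)$, and write $u=t-1$. The theorem gives
\[
(1+3q+9q^2+\cdots)\bigl(1+(3u+u^2)q+(3u+3u^2+u^3)q^2+\cdots\bigr).
\]
The coefficients of $q$ and $q^2$ are $1+t+t^2$ and $(1+t+t^2)(2+t)$. These agree with the fixed loci, which are $\mathbb P^2$ and $\mathbb P^2\sqcup(\mathbb P^2\times\mathbb P^1)$.
\end{eg}

\subsection{Rank two and the Buryak--Feigin conjecture}

From now on $p=q^{\alpha+\beta}$.

\begin{cory}\label{ranktwo}
Suppose $r=2$ and $|w_1-w_2|<\alpha+\beta$. Then
\[
P^w_{\alpha,\beta}(q,t)=\frac{(p;p)_\infty}{(q;q)_\infty^2(t^2p;p)_\infty}\sum_{j\in\Z}u_j\,q^{j^2+(s_1-s_2)j},\qquad\text{where }u_j=t^j\frac{(t^{-1};p)_j}{(tp;p)_j}.
\]
\end{cory}

\begin{proof}
Ramanujan's ${}_1\psi_1$ summation \cite[(II.29)]{gr} gives
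\[
\sum_{j\in\Z}u_jv^j=\frac{(p;p)_\infty(t^2p;p)_\infty(v;p)_\infty(p/v;p)_\infty}{(tp;p)_\infty^2(tv;p)_\infty(tp/v;p)_\infty}
\]
for $|tp|<|v|<|t|^{-1}$. With $v=v_2/v_1$, this is the annulus in which \eqref{kernel} is expanded, and the right-hand side is $\Delta\cdot(t^2p;p)_\infty/(p;p)_\infty$. So $\sum_nc_{(j,-j),n}(t)p^n=u_j(p;p)_\infty/(t^2p;p)_\infty$, and we apply Theorem~\ref{betti}.
\end{proof}

We can now prove the two formulae conjectured in \cite[Section 1.5]{bf1}.

\begin{thm}\label{bfconj}
We have
\begin{align*}
P^{(0,0)}_{1,1}(q,t)&=\prod_{\substack{n\geq1\\4\nmid n}}\frac1{(1-q^n)(1-tq^n)}\prod_{n\geq1}\frac1{(1-tq^{4n})(1-t^2q^{4n})},\\
P^{(0,1)}_{1,1}(q,t)&=\prod_{n\geq1}\frac{1-q^{4n-2}}{(1-q^{2n-1})^2(1-tq^{4n-2})^2(1-t^2q^{4n-2})(1-tq^{4n})^2}.
\end{align*}
\end{thm}

\begin{proof}
Here $p=q^2$, and $s_1-s_2$ equals $0$ in the first case and $1$ in the second. In Rogers's ${}_6\phi_5$ summation \cite[(II.20)]{gr}, put $b=t^{-1}$ and let $a\to1$ and $d\to\infty$. This gives
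\[
1+\sum_{j\geq1}(1+p^j)\,u_j\,\frac{(c;p)_j}{(p/c;p)_j}(-c)^{-j}p^{j(j+1)/2}=\frac{(p;p)_\infty(tp/c;p)_\infty}{(tp;p)_\infty(p/c;p)_\infty}.
\]
The definition of $u_j$ gives $u_{-j}=p^ju_j$, so the cases $c=-q$ and $c=-1$ read
\[
\sum_{j\in\Z}u_jq^{j^2}=\frac{(q^2;q^2)_\infty(-tq;q^2)_\infty}{(tq^2;q^2)_\infty(-q;q^2)_\infty},\qquad\sum_{j\in\Z}u_jq^{j^2+j}=\frac{(q^2;q^2)_\infty(-tq^2;q^2)_\infty}{(tq^2;q^2)_\infty(-q^2;q^2)_\infty}.
\]
We substitute these into Corollary~\ref{ranktwo}, and simplify using $(-a;q^2)_\infty=(a^2;q^4)_\infty/(a;q^2)_\infty$ and $(q;q)_\infty=(q;q^2)_\infty(q^2;q^2)_\infty$. The results are
\begin{align*}
P^{(0,0)}_{1,1}(q,t)&=\frac1{(q;q^2)_\infty(q^2;q^4)_\infty(tq;q)_\infty(t^2q^4;q^4)_\infty},\\
P^{(0,1)}_{1,1}(q,t)&=\frac{(q^2;q^4)_\infty}{(q;q^2)_\infty^2(tq^2;q^2)_\infty^2(t^2q^2;q^4)_\infty},
\end{align*}
which are the stated products.
\end{proof}

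\end{document}
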